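\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Rigidity in the Horowitz-Myers conjecture via the Bochner technique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brendle and Hung that, in dimension $3 \leq N \leq 7$, a metric attaining the Horowitz-Myers energy bound is locally isometric to a Horowitz-Myers metric. Minimal hypersurfaces are used only on compact domains, to obtain the bound. The case of equality is settled by a first variation in which the flat metric at infinity is allowed to change, followed by a Bochner formula.
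\end{abstract}

\maketitle

\section{Introduction}

An asymptotically locally hyperbolic manifold with a flat torus at infinity can have scalar curvature $-N(N-1)$ and negative energy. Horowitz and Myers \cite{HM} conjectured that the energy is nevertheless bounded from below by that of an explicit static metric. A symmetric case was treated in \cite{BCHMN}. Brendle and Hung proved the conjectured inequality for $3 \leq N \leq 7$ in \cite{BH1}, and characterized the case of equality in \cite{BH2}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{BH2}.

\begin{definition}
Let $N \geq 3$ and $y(s) = \cosh(\frac{Ns}{2})^{\frac{2}{N}}$. The Horowitz-Myers metric on $\mathbb{R}^2 \times \mathbb{R}^{N-2}$ is
\[g_{\mathrm{HM},N} = ds^2 + \frac{4}{N^2} \, y'(s)^2 \, d\tau_0^2 + y(s)^2 \sum_{k=1}^{N-2} d\tau_k^2,\]
where $(s,\tau_0)$ are polar coordinates on $\mathbb{R}^2$.
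\end{definition}

The substitution $r = 2^{-\frac{2}{N}} e^s$ gives $y = r \, (1+\frac{1}{4} r^{-N})^{\frac{2}{N}}$ and $y' = y \, \frac{1-r^{-N}/4}{1+r^{-N}/4}$, and turns this into the expression used in \cite{BH2}.

\begin{theorem}[Brendle and Hung \cite{BH2}]
\label{main}
Let $3 \leq N \leq 7$ and $b_0,\hdots,b_{N-2} > 0$. Equip $T^{N-1} = (\mathbb{R}/2\pi\mathbb{Z})^{N-1}$ with the metric $\gamma = \sum_{k=0}^{N-2} b_k^2 \, d\theta_k^2$, and put $\bar{g} = r^{-2} \, dr^2 + r^2 \gamma$. Suppose that $(M,g)$ is a complete, connected, orientable Riemannian $N$-manifold such that:
\begin{itemize}
\item[(i)] The complement of some bounded open set with smooth boundary is diffeomorphic to $[r_0,\infty) \times T^{N-1}$.
\item[(ii)] The coordinates $\theta_1,\hdots,\theta_{N-2}$ extend to smooth maps $M \to S^1$.
\item[(iii)] $|\bar{D}^m(g-\bar{g})|_{\bar{g}} \leq C_m \, r^{-N}$ for all $m \geq 0$, where $\bar{D}$ is the connection of $\bar{g}$.
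\item[(iv)] $|g-\bar{g}-r^{2-N} Q|_{\bar{g}} \leq C \, r^{-N-2\delta}$ for some $\delta>0$ and some smooth symmetric $(0,2)$-tensor $Q$ on $T^{N-1}$.
\item[(v)] $\int_{T^{N-1}} \big ( N \tr_\gamma Q + (\frac{2}{Nb_0})^N \big ) \, d\!\vol_\gamma \leq 0$.
\end{itemize}
If $R_g \geq -N(N-1)$, then $\Phi^* g = g_{\mathrm{HM},N}$ for some smooth map $\Phi: \mathbb{R}^2 \times \mathbb{R}^{N-2} \to M$.
\end{theorem}

The proof in \cite{BH2} is an induction over weighted manifolds. It requires complete stable hypersurfaces with precise asymptotics, positive Jacobi fields on them, a perturbation argument in the spirit of Liu \cite{Liu} to make them pass through a given point, and an analysis of equality in dimension two. None of this is needed here.

We return instead to an approach of Woolgar \cite{Woolgar}, who showed that an energy minimizer is static; see also \cite{Corvino} and \cite{Huang-Jang}. This approach has been limited by the lack of a classification of static metrics. Uniqueness was known for $N=3$ (see \cite{Anderson} and \cite{ACD}) and, by work of Galloway, Surya, and Woolgar \cite{GSW}, under an additional pointwise convexity condition at infinity.

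Our observation is that a minimizer satisfies more than the static equation. The bound in (v) depends on $b_0$ but not on $b_1,\hdots,b_{N-2}$, so we may also stretch the torus at infinity in these $N-2$ directions. Each stretching gives one integral identity for the static potential $V$. This identity says that the boundary term vanishes in a Bochner formula for the closed one-form $\omega_k$ which is cohomologous to $b_k \, d\theta_k$ and satisfies $\Div(V^2 \omega_k)=0$. Hence $V^2 \omega_k$ is dual to a Killing field, and the problem reduces to an ODE.

The Bochner formula is a case of the weighted Reilly formulas of Qiu and Xia \cite{Qiu-Xia}, Li and Xia \cite{Li-Xia}, and Chen, Wang, Wang, and Yau \cite{CWWY}. The identity at infinity can be compared with the condition on an inner boundary that Huang and Jang \cite{Huang-Jang} derived for mass minimizers.

In Section \ref{systolic}, we prove a version of the systolic inequality of \cite{BH1}. Both the result and the method in that section are due to Brendle and Hung. We include a condensed proof so that nothing from \cite{BH1} or \cite{BH2} is assumed. In Section \ref{asymptotics}, we deduce an energy inequality in a form that can be applied to deformations of $g$. In Section \ref{variation}, we compute the first variation of the energy. In Section \ref{killing}, we construct the Killing fields. In Section \ref{conclusion}, we identify the metric.

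\begin{remark}
The restriction $N \leq 7$ enters only through Theorem \ref{systolic.inequality}. Thus Theorem \ref{main} holds in every dimension $N \geq 3$ in which that inequality holds.
\end{remark}

\section{The systolic inequality}
\label{systolic}

We denote by $\eta$ the outward unit normal of a boundary, by $A(Y,Z) = \langle D_Y \eta,Z \rangle$ its second fundamental form, and by $H$ its mean curvature. In this section, we fix $3 \leq N \leq 7$ and $\mu>0$.

\begin{theorem}[cf. \cite{BH1}]
\label{systolic.inequality}
Let $\Omega$ be a compact, connected, oriented Riemannian $N$-manifold with $R \geq -N(N-1)$ and $H \geq N-1+\mu$. Suppose that $\theta_0: \partial\Omega \to S^1$ and $\theta_1,\hdots,\theta_{N-2}: \Omega \to S^1$ are smooth maps with $\int_{\partial\Omega} d\theta_0 \wedge \hdots \wedge d\theta_{N-2} \neq 0$. Then
\[2\mu \leq \Big ( \frac{2}{N} \sup_{\partial\Omega} |d\theta_0| \Big )^N.\]
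\end{theorem}

We use two classical facts. The first is the existence and regularity of area minimizers in a relative homology class (see \cite{Federer} and \cite{Gruter}). The second goes back to Fiala \cite{Fiala} and Hartman \cite{Hartman}; see \cite{SST}, Chapter 4, in particular Theorem 4.4.1.

\begin{itemize}
\item[(A)] Let $\Sigma$ be a compact, oriented Riemannian manifold of dimension $2 \leq n \leq 7$ with strictly mean convex boundary. Then $H_{n-1}(\Sigma,\partial\Sigma;\mathbb{Z})$ is generated by compact, connected, oriented, embedded hypersurfaces $\hat{\Sigma}$ with $\partial\hat{\Sigma} = \hat{\Sigma} \cap \partial\Sigma$ which are minimal, meet $\partial\Sigma$ orthogonally, and are stable for the free boundary problem.
\item[(B)] Let $\Sigma$ be a compact, connected, oriented surface with connected boundary. Let $l = \max d(\cdot,\partial\Sigma)$ and $s = l-d(\cdot,\partial\Sigma)$. For almost every $t \in (0,l)$, the level set $\{s=t\}$ is a finite disjoint union of piecewise smooth simple closed curves bounding $\Sigma_t = \{s<t\}$. Its length agrees almost everywhere with a function $\ell(t)$ such that $\ell(t)+Ct$ is nondecreasing for some $C$. For almost every $t$, the derivative $\ell'(t)$ is at least the total geodesic curvature of $\partial\Sigma_t$, exterior angles included.
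\end{itemize}

\begin{definition}
Let $\Sigma$ be a compact, connected, oriented Riemannian manifold of dimension $1 \leq n \leq N$ with non-empty boundary, and let $\psi \in C^\infty(\Sigma)$. We call $(\Sigma,\psi)$ admissible if $H+\partial_\eta \psi \geq N-1+\mu$ on $\partial\Sigma$ and
\begin{equation}
\label{admissible}
R - 2\Delta\psi - |\nabla\psi|^2 - \frac{|\nabla\psi|^2}{N-n} + N(N-1) \geq 0.
\end{equation}
For $n=N$, we require $\psi=0$ and omit the fraction.
\end{definition}

If $(\Sigma,\psi)$ is admissible and $n \geq 2$, then $\partial\Sigma$ is strictly mean convex in the metric $e^{\frac{2\psi}{n-1}} g$. We call the hypersurfaces given by (A) for this metric \emph{slices}. The next lemma is the descent step of Schoen and Yau \cite{Schoen-Yau}.

\begin{lemma}
\label{descent}
If $(\Sigma,\psi)$ is admissible and $\hat{\Sigma}$ is a slice with non-empty boundary, then $(\hat{\Sigma},\hat{\psi})$ is admissible for some $\hat{\psi}$.
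\end{lemma}

\textbf{Proof.}
Hats refer to the metric on $\hat{\Sigma}$ induced by $g$. Let $\nu$ and $B$ be the unit normal and second fundamental form of $\hat{\Sigma}$, and put $W = \Ric(\nu,\nu)+|B|^2-D^2\psi(\nu,\nu)$. Since $\hat{\Sigma}$ is a stable critical point of $\int e^\psi$, we have $\tr B = -\partial_\nu \psi$ and
\[\int_{\hat{\Sigma}} e^\psi \, (|\hat{\nabla} v|^2 - W v^2) - \int_{\partial\hat{\Sigma}} e^\psi A(\nu,\nu) \, v^2 \geq 0\]
for all smooth $v$. Write the positive first eigenfunction of this quadratic form as $e^\beta$. Then
\[\hat{\Delta}\beta + |\hat{\nabla}\beta|^2 + \langle \hat{\nabla}\psi,\hat{\nabla}\beta \rangle + W \leq 0, \qquad \partial_\eta \beta = A(\nu,\nu).\]
We put $\hat{\psi} = \psi+\beta$. As $H = \hat{H}+A(\nu,\nu)$ along $\partial\hat{\Sigma}$, the boundary inequality is preserved. The Gauss equation and the identity $\hat{\Delta}\psi = \Delta\psi - D^2\psi(\nu,\nu) + (\partial_\nu\psi)^2$ give
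\[\hat{R} - 2\hat{\Delta}\psi - |\hat{\nabla}\psi|^2 = R - 2\Delta\psi - |\nabla\psi|^2 - 2W + |B|^2.\]
Therefore
\[\hat{R} - 2\hat{\Delta}\hat{\psi} - |\hat{\nabla}\hat{\psi}|^2 \geq R - 2\Delta\psi - |\nabla\psi|^2 + |\hat{\nabla}\beta|^2.\]
The Cauchy-Schwarz inequality gives $\frac{|\nabla\psi|^2}{N-n} + |\hat{\nabla}\beta|^2 \geq \frac{|\hat{\nabla}\hat{\psi}|^2}{N-n+1}$, and (\ref{admissible}) follows for $(\hat{\Sigma},\hat{\psi})$. \qed

\begin{lemma}
\label{surface}
If $(\Sigma,\psi)$ is admissible and $n=2$, then $2\mu \leq \big ( \frac{4\pi}{N |\partial\Sigma|} \big )^N$.
\end{lemma}

\textbf{Proof.}
There is no admissible interval $[0,c]$. Indeed, on such an interval $\psi'(0) < 1-N$ and $\psi'(c) > N-1$, whereas (\ref{admissible}) gives $\psi''<0$ wherever $\psi' < 1-N$. By Lemma \ref{descent}, every slice of $\Sigma$ is a closed curve. By (A), no arc joins two different components of $\partial\Sigma$. Thus $\partial\Sigma$ is connected, and we can use (B).

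The function $G = y^{N-1}$ satisfies $G(0)=1$, $G'(0)=0$, $G' \geq 0$, and
\[G'' = \frac{N-2}{2(N-1)} \, \frac{(G')^2}{G} + \frac{N(N-1)}{2} \, G.\]
Let $K$ be the Gauss curvature. We multiply (\ref{admissible}) by $\frac{1}{2} G(s)$, integrate by parts, and use
\[G'(s) \, \langle \nabla s,\nabla\psi \rangle - \frac{N-1}{2(N-2)} \, G(s) \, |\nabla\psi|^2 \leq \frac{N-2}{2(N-1)} \, \frac{G'(s)^2}{G(s)}.\]
The result is
\begin{equation}
\label{surface.1}
G(l) \int_{\partial\Sigma} \partial_\eta \psi \leq \int_\Sigma \big ( G(s) \, K + G''(s) \big ).
\end{equation}

For almost every $t$, the set $\Sigma \setminus \Sigma_t$ is a connected surface with at least two boundary circles. Hence $\chi(\Sigma_t) \geq \chi(\Sigma)$, and (B) and the Gauss-Bonnet theorem give $\ell'(t) \geq 2\pi\chi(\Sigma) - \int_{\Sigma_t} K$. The singular part of the measure $d\ell$ is nonnegative. Using the Gauss-Bonnet theorem on $\Sigma$ and the co-area formula, we obtain
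\begin{align*}
\int_\Sigma G(s) \, K + G(l) \int_{\partial\Sigma} H
&= 2\pi\chi(\Sigma) + \int_0^l G'(t) \Big ( 2\pi\chi(\Sigma) - \int_{\Sigma_t} K \Big ) \, dt \\
&\leq 2\pi + \int_0^l G' \, d\ell \\
&= 2\pi + G'(l) \, |\partial\Sigma| - \int_\Sigma G''(s).
\end{align*}
Together with (\ref{surface.1}), this gives $(N-1+\mu) \, G(l) \, |\partial\Sigma| \leq 2\pi + G'(l) \, |\partial\Sigma|$. Put $z = y(l)^{-1}$. Then $G(l) = z^{1-N}$ and
\[\frac{G'(l)}{G(l)} = (N-1) \sqrt{1-z^N} \leq (N-1) \Big ( 1-\frac{z^N}{2} \Big ).\]
Consequently, $2\mu \leq \frac{4\pi}{|\partial\Sigma|} \, z^{N-1} - (N-1) \, z^N$. The right hand side is largest for $z = \frac{4\pi}{N|\partial\Sigma|}$, where it equals $z^N$. \qed

\medskip

\textbf{Proof of Theorem \ref{systolic.inequality}.}
Starting with $(\Omega,0)$, we find admissible pairs $(\Sigma,\psi)$ of dimension $n = N,\hdots,2$ with $\Sigma \subset \Omega$, $\partial\Sigma \subset \partial\Omega$, and $\int_{\partial\Sigma} d\theta_0 \wedge \hdots \wedge d\theta_{n-2} \neq 0$. Given such a pair with $n \geq 3$, a generic level set $Z$ of $\theta_{n-2}|_\Sigma$ satisfies $\int_{\partial Z} d\theta_0 \wedge \hdots \wedge d\theta_{n-3} \neq 0$. This integral depends only on the class of $Z$ in $H_{n-1}(\Sigma,\partial\Sigma;\mathbb{Z})$. Hence it is non-zero for some slice, and Lemma \ref{descent} gives the next pair. For $n=2$, we obtain $2\pi \leq |\int_{\partial\Sigma} d\theta_0| \leq |\partial\Sigma| \, \sup_{\partial\Omega} |d\theta_0|$, and Lemma \ref{surface} applies. \qed

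\section{Asymptotic estimates and the energy inequality}
\label{asymptotics}

In this section, $(M,g)$ satisfies conditions (i)--(iii) of Theorem \ref{main}. We extend $r$ to a smooth positive function on $M$. For large $\rho$, we put $M_\rho = \{r \leq \rho\}$ and $S_\rho = \{r=\rho\}$. The symbols $\eta$, $A$, $H$ now refer to the hypersurfaces $S_\rho$. We write $\av$ for the mean value over $T^{N-1}$ with respect to $d\theta_0 \cdots d\theta_{N-2}$.

A tensor is said to be $O(r^{-c})$ if it and each of its covariant derivatives have norm at most $Cr^{-c}$, with $C$ depending on the order of the derivative. We may assume that $\delta<1$. If (iv) holds, then interpolation between (iii) and (iv) on unit balls gives
\begin{equation}
\label{expansion}
g = \bar{g} + r^{2-N} Q + O(r^{-N-\delta}).
\end{equation}

\begin{lemma}
\label{expansions}
If (\ref{expansion}) holds, then
\begin{align*}
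\eta &= r \, \partial_r + O(r^{-N-\delta}), \\
A &= g|_{TS_\rho} - \tfrac{N}{2} \, r^{2-N} Q + O(r^{-N-\delta}), \\
H &= N-1 - \tfrac{N}{2} \, r^{-N} \tr_\gamma Q + O(r^{-N-\delta}), \\
R &= -N(N-1) + O(r^{-N-\delta}).
\end{align*}
If $\gamma$ depends smoothly on a parameter, while $Q$ and the remainder in (\ref{expansion}) are fixed, then these expansions are locally uniform and may be differentiated with respect to the parameter.
\end{lemma}

\textbf{Proof.}
In the frame $r\partial_r, r^{-1}\partial_{\theta_0},\hdots,r^{-1}\partial_{\theta_{N-2}}$, each quantity is a smooth function of the $2$-jet of the metric. So the remainder in (\ref{expansion}) contributes $O(r^{-N-\delta})$, and we may assume that $g = dt^2+g_t$ with $t = \log r$ and $g_t = r^2\gamma + r^{2-N} Q$. Then $A = \frac{1}{2} \partial_t g_t$, which gives the first three formulas. Moreover, $R = R_{g_t} - 2\partial_t H - H^2 - |A|^2$ and $R_{g_t} = O(r^{-N-2})$. The coefficient of $r^{-N} \tr_\gamma Q$ in $R$ is $-N^2+N(N-1)+N = 0$. All the remaining error terms are $O(r^{-2N})$ and depend smoothly on $\gamma$. \qed

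\medskip

We will apply the energy inequality to metrics for which we know only (iii). The use of a Poisson equation on the torus in the next proof follows \cite{BH1} and \cite{BH2}.

\begin{proposition}
\label{energy.inequality}
If (i)--(iii) hold and $R \geq -N(N-1)$, then
\[\limsup_{\rho \to \infty} \; 2\rho^N \av \big ( H(\rho,\cdot)-(N-1) \big ) \leq \Big ( \frac{2}{Nb_0} \Big )^N.\]
\end{proposition}

\textbf{Proof.}
Let $m_\rho = \av(H(\rho,\cdot)-(N-1))$, and let $f: T^{N-1} \to \mathbb{R}$ be the solution of
\[\rho^{-2} \Delta_\gamma f = H(\rho,\cdot) - (N-1) - m_\rho, \qquad \av f = 0.\]
Since $H-(N-1) = O(r^{-N})$, the right hand side is bounded by $C\rho^{-N}$ in $C^0(\gamma)$ and by $C\rho^{1-N}$ in $C^1(\gamma)$, hence by $C\rho^{\frac{1}{4}-N}$ in $C^{\frac{1}{4}}(\gamma)$. By the Schauder estimate, $\|f\|_{C^2(\gamma)} \leq C\rho^{\frac{9}{4}-N}$. In particular, $f \to 0$ uniformly. Regarded as a function on the end, $f$ satisfies $|df|_{\bar{g}} + |\bar{D}^2 f|_{\bar{g}} \leq C\rho^{\frac{5}{4}-N}$ within unit distance of $S_\rho$.

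Consider the hypersurface $S' = \{r = \rho \, e^f\}$. Its mean curvature is the divergence of $\nabla(\log r - f)/|\nabla(\log r - f)|$. For the metric $\bar{g}$, the linearization of this expression in $f$ is $-r^{-2}\Delta_\gamma f$. Since $g-\bar{g} = O(r^{-N})$, we obtain
\[|H_{S'} - H(r,\cdot) + r^{-2}\Delta_\gamma f| \leq C\rho^{\frac{5}{2}-2N}\]
along $S'$. Replacing $r$ by $\rho$ on the left introduces an error of at most $C\rho^{-N} \sup |f| \leq C\rho^{\frac{9}{4}-2N}$. As $N \geq 3$, it follows that
\[H_{S'} \geq N-1+m_\rho - C\rho^{-N-\frac{1}{2}}.\]
Moreover, $|d\theta_0| \leq (1+o(1)) \, (b_0\rho)^{-1}$ on $S'$. If $m_\rho - C\rho^{-N-\frac{1}{2}}$ is positive, we apply Theorem \ref{systolic.inequality} to the compact domain bounded by $S'$, with this number as $\mu$. In either case, $2\rho^N m_\rho \leq (\frac{2}{Nb_0})^N + o(1)$. \qed

\medskip

The only PDE on $M$ that we need to solve involves the operator $L = -\Delta+N$.

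\begin{lemma}
\label{linear}
Let $f = O(r^{1-N})$, and let $u_\rho$ solve $Lu_\rho = f$ on $M_\rho$ with $u_\rho = 0$ on $S_\rho$. Along a sequence $\rho \to \infty$, the functions $u_\rho$ converge in $C^\infty_{\mathrm{loc}}$ to a solution $u = O(r^{1-N})$ of $Lu=f$. If $f = O(r^{-N-\delta})$, then $u = O(r^{-N})$. The bounds are uniform for the metrics in a family as in Lemma \ref{expansions}.
\end{lemma}

\textbf{Proof.}
The maximum principle gives $|u_\rho| \leq N^{-1} \sup |f|$. Since $\Delta_{\bar{g}} r^c = c(c+N-1) \, r^c$, we have
\begin{align*}
L(r^{1-N}) &= N \, r^{1-N} + O(r^{1-2N}), \\
L(r^{-N}-r^{-N-\delta}) &= \delta(N+1+\delta) \, r^{-N-\delta} + O(r^{-2N}).
\end{align*}
Thus, for a fixed large $r_1$, large multiples of $r^{1-N}$ and of $r^{-N}-r^{-N-\delta}$, respectively, are barriers for $\pm u_\rho$ on $\{r_1 \leq r \leq \rho\}$. Interior estimates give the convergence and the bounds for the derivatives. \qed

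\medskip

Since $Lr = O(r^{1-N})$, Lemma \ref{linear} gives a function $V$ with
\begin{equation}
\label{V}
\Delta V = NV, \qquad V = r+O(r^{1-N}).
\end{equation}
By the maximum principle, $V>0$. We will use the identity
\begin{equation}
\label{conjugation}
\Div \big ( V^2 \, \nabla(V^{-1}\zeta) \big ) = -V \, L\zeta.
\end{equation}

\section{The first variation of the energy}
\label{variation}

From now on, $(M,g)$ satisfies all the assumptions of Theorem \ref{main}. We fix $k \in \{1,\hdots,N-2\}$ and write
\[dx = b_k \, d\theta_k, \qquad \partial_x = b_k^{-1} \, \partial_{\theta_k}, \qquad q = Q(\partial_x,\partial_x).\]
By (ii), $dx$ is a closed one-form on all of $M$. We denote the linearized scalar curvature by $R'(h) = \Div\Div h - \Delta \tr h - \langle \Ric,h \rangle$.

\begin{proposition}
\label{first.variation}
Let $a \in \mathbb{R}$, and let $h$ be a smooth symmetric $(0,2)$-tensor which equals $a \, r^2 \, dx \otimes dx$ outside a compact set. Then
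\[\int_M V \, \big ( R+N(N-1)+R'(h) \big ) + aN \int_{T^{N-1}} q \, d\!\vol_\gamma \leq 0.\]
\end{proposition}

\textbf{Proof.}
For small $\varepsilon \geq 0$, the metric $g_\varepsilon = g+\varepsilon h$ satisfies (\ref{expansion}) with $\gamma$ replaced by $\gamma_\varepsilon = \gamma+\varepsilon a \, dx \otimes dx$. This changes $b_k$ and leaves $b_0$ fixed. A subscript $\varepsilon$ refers to $g_\varepsilon$. Put $Z_\varepsilon = R_\varepsilon+N(N-1)$. By Lemma \ref{expansions}, both $Z_0$ and $R'(h)$ are $O(r^{-N-\delta})$, and
\[Z_\varepsilon \geq Z_0 + \varepsilon R'(h) - C\varepsilon^2 r^{-N-\delta}.\]
Note that $V r^{-N-\delta}$ is integrable.

\textit{Step 1: Restoring the scalar curvature bound.} Fix $\sigma>0$ and put $F = Z_0+R'(h)-\sigma r^{-N-\delta}$. By Lemma \ref{linear}, there are functions $u_\varepsilon = O(r^{-N})$, with bounds independent of $\varepsilon$, such that
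\[(N-1) \, L_\varepsilon u_\varepsilon = -F.\]
The scalar curvature of $\tilde{g} = e^{\varepsilon u_\varepsilon} g_\varepsilon$ satisfies
\[e^{\varepsilon u_\varepsilon} \tilde{R} = R_\varepsilon - (N-1) \, \varepsilon \, \Delta_\varepsilon u_\varepsilon - \tfrac{(N-1)(N-2)}{4} \, \varepsilon^2 \, |du_\varepsilon|_\varepsilon^2.\]
Using $e^{\varepsilon u_\varepsilon} \geq 1+\varepsilon u_\varepsilon$, we obtain
\begin{align*}
e^{\varepsilon u_\varepsilon} \, (\tilde{R}+N(N-1))
&\geq Z_\varepsilon - \varepsilon F - C\varepsilon^2 r^{-2N} \\
&\geq (1-\varepsilon) \, Z_0 + (\varepsilon\sigma - C\varepsilon^2) \, r^{-N-\delta}.
\end{align*}
This is nonnegative for small $\varepsilon>0$. Hence Proposition \ref{energy.inequality} applies to $\tilde{g}$.

\textit{Step 2: The energy of $\tilde{g}$.} Let $\eta$ be the unit normal for $g_\varepsilon$. By Lemma \ref{expansions} and the conformal transformation law for the mean curvature,
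\[2 \, (\tilde{H}-(N-1)) = -N r^{-N} \tr_{\gamma_\varepsilon} Q + \varepsilon (N-1) \, (\partial_\eta u_\varepsilon - u_\varepsilon) + O(r^{-N-\delta}).\]
By (\ref{V}) and Green's formula for $g_\varepsilon$,
\begin{align*}
\vol(\gamma_\varepsilon) \lim_{\rho \to \infty} \rho^N \av \big ( (\partial_\eta u_\varepsilon - u_\varepsilon)|_{S_\rho} \big )
&= \lim_{\rho \to \infty} \int_{S_\rho} (V \, \partial_\eta u_\varepsilon - u_\varepsilon \, \partial_\eta V) \\
&= \int_M (u_\varepsilon \, L_\varepsilon V - V \, L_\varepsilon u_\varepsilon) \, d\!\vol_\varepsilon.
\end{align*}
The last integral converges because $L_\varepsilon V = O(r^{1-N})$, uniformly in $\varepsilon$. Proposition \ref{energy.inequality} and assumption (v) now give
\begin{align*}
&-N \av(\tr_{\gamma_\varepsilon} Q) + \frac{\varepsilon}{\vol(\gamma_\varepsilon)} \int_M \big ( VF + (N-1) \, u_\varepsilon \, L_\varepsilon V \big ) \, d\!\vol_\varepsilon \\
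&\qquad \leq \Big ( \frac{2}{Nb_0} \Big )^N \leq -N \av(\tr_\gamma Q).
\end{align*}
As $\varepsilon \to 0$, we have $\varepsilon^{-1} (\tr_\gamma Q - \tr_{\gamma_\varepsilon} Q) \to aq$ uniformly and $L_\varepsilon V \to 0$ pointwise. Dividing by $\varepsilon$ and using dominated convergence, we obtain
\[\int_M VF + aN \int_{T^{N-1}} q \, d\!\vol_\gamma \leq 0.\]
It remains to let $\sigma \to 0$. \qed

\begin{corollary}
\label{static}
The function $V$ satisfies the static equation
\begin{equation}
\label{static.equation}
D^2 V = V \, (\Ric+Ng).
\end{equation}
Moreover,
\begin{equation}
\label{identity.at.infinity}
\lim_{\rho \to \infty} \int_{S_\rho} \Big ( \partial_\eta V - V + \frac{N}{2} \, r^{1-N} q \Big ) = 0.
\end{equation}
\end{corollary}

\textbf{Proof.}
Taking $h=0$ in Proposition \ref{first.variation} gives $R = -N(N-1)$. Applying the proposition to $h$ and $-h$, we conclude that
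\begin{equation}
\label{critical}
\int_M V \, R'(h) + aN \int_{T^{N-1}} q \, d\!\vol_\gamma = 0.
\end{equation}
The product rule and (\ref{V}) give
\[V \, R'(h) = \langle h, D^2 V - V \, (\Ric+Ng) \rangle + \Div Y,\]
where
\[Y = V \, (\Div h - d\tr h) - h(\nabla V,\cdot) + (\tr h) \, dV.\]
Compactly supported tensors $h$ in (\ref{critical}) therefore give (\ref{static.equation}).

Next we take $h = r^2 \, dx \otimes dx$, so that $a=1$. By (\ref{expansion}),
\[w := \tr h = r^2 |dx|^2 = 1 - r^{-N} q + O(r^{-N-\delta}).\]
We also have $dx(\eta) = O(r^{-N-1})$, $\langle dx,dV \rangle = O(r^{-N})$, and $\Div(r^2 \, dx) = O(r^{1-N})$. Since $dx$ is closed,
\[\Div h = \Div(r^2 \, dx) \, dx + \tfrac{1}{2} \, r^2 \, d(r^{-2} w).\]
Hence $(\Div h)(\eta) = \frac{1}{2} \partial_\eta w - w + O(r^{-N-\delta})$ and $h(\nabla V,\eta) = O(r^{1-2N})$. Using $\partial_\eta V - V = O(r^{1-N})$, we obtain
\begin{align*}
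Y(\eta) &= w \, (\partial_\eta V - V) - \tfrac{1}{2} \, V \, \partial_\eta w + O(r^{1-N-\delta}) \\
&= \partial_\eta V - V - \tfrac{N}{2} \, r^{1-N} q + O(r^{1-N-\delta}).
\end{align*}
Now $\int_{S_\rho} Y(\eta) \to \int_M V R'(h)$ by (\ref{static.equation}), and $\int_{S_\rho} r^{1-N} q \to \int_{T^{N-1}} q \, d\!\vol_\gamma$. Thus (\ref{critical}) is the identity (\ref{identity.at.infinity}). \qed

\section{Construction of Killing fields}
\label{killing}

To a closed one-form $\omega$ we associate the vector field $X = V^2 \omega^\sharp$ and the symmetric tensor
\[\Pi = V \, D\omega + dV \otimes \omega + \omega \otimes dV.\]
Then $\mathscr{L}_X g = 2V\Pi$ and $\tr\Pi = V^{-1} \Div(V^2\omega)$.

\begin{lemma}
\label{bochner}
Let $\rho$ be so large that $H>0$ on $S_\rho$. Let $\omega$ be a closed one-form on $M_\rho$ with $\Div(V^2\omega)=0$, and let $\xi$ be the tangential part of $\omega^\sharp$ along $S_\rho$. Then
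\[\int_{M_\rho} V \, |\Pi|^2 \leq \int_{S_\rho} \Big ( V^2 \big ( |\xi|^2 \, \partial_\eta V - V A(\xi,\xi) \big ) + \frac{(\Div_{S_\rho}(V^2\xi))^2}{VH} \Big ).\]
\end{lemma}

\textbf{Proof.}
Since $\omega$ is closed, $\Div D\omega = d\Div\omega + \Ric(\omega^\sharp,\cdot)$. This gives
\[\Div\Pi - d\tr\Pi = \big ( V \Ric + (\Delta V) \, g - D^2 V \big )(\omega^\sharp,\cdot),\]
which vanishes by (\ref{V}) and (\ref{static.equation}). As $\tr\Pi=0$, we have $\Div\Pi=0$, and so $\Div(\Pi(X,\cdot)) = V |\Pi|^2$.

Along $S_\rho$, put $v = V \omega(\eta)$, so that $X = V^2\xi + Vv \, \eta$. Then
\begin{align*}
\Pi(\xi,\eta) &= \xi(v) + |\xi|^2 \, \partial_\eta V - V A(\xi,\xi), \\
\Pi(\eta,\eta) &= -\tr_{S_\rho} \Pi = -V^{-1} \Div_{S_\rho}(V^2\xi) - Hv.
\end{align*}
The divergence theorem on $M_\rho$, followed by an integration by parts on $S_\rho$, yields
\[\int_{M_\rho} V |\Pi|^2 = \int_{S_\rho} \Big ( V^2 \big ( |\xi|^2 \, \partial_\eta V - V A(\xi,\xi) \big ) - 2v \Div_{S_\rho}(V^2\xi) - VH v^2 \Big ).\]
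We complete the square in $v$. \qed

\begin{proposition}
\label{killing.field}
For each $k \in \{1,\hdots,N-2\}$, there is a closed one-form $\omega_k = b_k \, d\theta_k + O(r^{-N})$ on $M$ such that
\begin{equation}
\label{omega}
V \, D\omega_k = -dV \otimes \omega_k - \omega_k \otimes dV.
\end{equation}
In particular, $X_k = V^2 \omega_k^\sharp$ is a Killing field.
\end{proposition}

\textbf{Proof.}
We use the notation $dx$, $\partial_x$, $q$ of Section \ref{variation}. Note that $V^{-1} \Div(V^2 \, dx) = O(r^{-N})$. Let $\zeta_\rho$ solve
\[L\zeta_\rho = V^{-1} \Div(V^2 \, dx) \ \text{ on } M_\rho, \qquad \zeta_\rho = 0 \ \text{ on } S_\rho.\]
By (\ref{conjugation}), the form $\omega^{(\rho)} = dx + d(V^{-1}\zeta_\rho)$ satisfies $\Div(V^2\omega^{(\rho)})=0$. By Lemma \ref{linear}, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a closed form $\omega_k = dx+O(r^{-N})$.

We apply Lemma \ref{bochner} to $\omega^{(\rho)}$. Because of the boundary condition, $\xi$ is the tangential part of $(dx)^\sharp$, and no boundary estimate for $\zeta_\rho$ is needed. Thus
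\[\xi = r^{-2} \, \partial_x + O(r^{-N-1}), \quad V^2 |\xi|^2 = 1+O(r^{-N}), \quad \Div_{S_\rho}(V^2\xi) = O(r^{1-N}).\]
By the expansion of $A$ in Lemma \ref{expansions}, the boundary integrand in Lemma \ref{bochner} equals
\[\partial_\eta V - V + \frac{N}{2} \, r^{1-N} q + O(r^{1-N-\delta}).\]
Its integral over $S_\rho$ tends to zero by (\ref{identity.at.infinity}). Hence the tensor $\Pi$ associated with $\omega_k$ vanishes, which is (\ref{omega}). \qed

\begin{lemma}
\label{commuting}
We have $X_k(V)=0$, $\omega_l(X_k) = \delta_{kl}$, and $[X_k,X_l]=0$.
\end{lemma}

\textbf{Proof.}
A Killing field commutes with $L$, so $L(X_k(V))=0$. By (\ref{conjugation}), the function $\varphi = V^{-1} X_k(V) = V \langle \omega_k,dV \rangle$ satisfies $\Div(V^2\nabla\varphi)=0$. Moreover, $\varphi = O(r^{2-N})$ tends to zero at infinity. The maximum principle gives $\varphi=0$.

It now follows from (\ref{omega}) that $V \, d\langle \omega_k,\omega_l \rangle = -2 \, \langle \omega_k,\omega_l \rangle \, dV$. So $\omega_l(X_k) = V^2 \langle \omega_k,\omega_l \rangle$ is constant, and its limit at infinity is $\delta_{kl}$. By Cartan's formula, $\mathscr{L}_{X_k} \omega_l = 0$. The flow of $X_k$ thus preserves $g$, $V$, and $\omega_l$, and hence it preserves $X_l$. \qed

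\section{Proof of Theorem \ref{main}}
\label{conclusion}

Let $p$ be a point where $V$ attains its minimum, and put $\Upsilon = V/V(p)$. The closed forms $\omega_1,\hdots,\omega_{N-2}$ are pointwise independent by Lemma \ref{commuting}, so their common kernel is an integrable distribution of rank $2$. Let $\Sigma$ be the leaf through $p$, with its induced metric $g_\Sigma$. Along a geodesic $c$ of $M$, the function $\omega_k(c')$ satisfies a homogeneous linear ODE by (\ref{omega}). Hence a geodesic tangent to $\Sigma$ stays in $\Sigma$. Thus $\Sigma$ is totally geodesic and complete.

The Killing fields $X_k$ are complete because $M$ is complete. Define $\Psi: \Sigma \times \mathbb{R}^{N-2} \to M$ by letting $\Psi(\cdot,\tau)$ be the time-one flow of $V(p)^{-1} \sum_k \tau_k X_k$. The fields $X_k$ commute, preserve $V$ and the distribution, are orthogonal to the distribution, and satisfy $\langle X_k,X_l \rangle = V^2 \delta_{kl}$. Consequently,
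\begin{equation}
\label{warped}
\Psi^* g = g_\Sigma + (\Upsilon|_\Sigma)^2 \sum_{k=1}^{N-2} d\tau_k^2.
\end{equation}

Let $K$ be the Gauss curvature of $\Sigma$. For the warped product (\ref{warped}),
\[\Ric|_{T\Sigma} = K \, g_\Sigma - (N-2) \, \Upsilon^{-1} D_\Sigma^2 \Upsilon, \qquad \Delta\Upsilon = \Delta_\Sigma \Upsilon + (N-2) \, \Upsilon^{-1} |\nabla\Upsilon|^2.\]
Therefore (\ref{static.equation}) and (\ref{V}) give
\[D_\Sigma^2 \Upsilon = \lambda \, g_\Sigma, \qquad \lambda = \frac{(K+N) \, \Upsilon}{N-1}, \qquad 2\lambda + (N-2) \, \Upsilon^{-1} |\nabla\Upsilon|^2 = N\Upsilon.\]
In particular, $d|\nabla\Upsilon|^2 = 2\lambda \, d\Upsilon$ on $\Sigma$, and
\[d \big ( \Upsilon^N - \Upsilon^{N-2} |\nabla\Upsilon|^2 \big ) = \Upsilon^{N-2} \big ( N\Upsilon - (N-2) \, \Upsilon^{-1} |\nabla\Upsilon|^2 - 2\lambda \big ) \, d\Upsilon = 0.\]
Evaluating at $p$ gives $|\nabla\Upsilon|^2 = \Upsilon^2 - \Upsilon^{2-N}$ on $\Sigma$. It follows that
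\[\lambda = \Upsilon + \frac{N-2}{2} \, \Upsilon^{1-N}, \qquad K = -1 + \frac{(N-1)(N-2)}{2} \, \Upsilon^{-N}.\]

Along each unit speed geodesic of $\Sigma$ starting at $p$, the function $\Upsilon$ therefore solves the initial value problem
\[y'' = y + \frac{N-2}{2} \, y^{1-N}, \qquad y(0)=1, \qquad y'(0)=0.\]
Its unique solution is $y(s) = \cosh(\frac{Ns}{2})^{\frac{2}{N}}$. Differentiating the equation shows that $J = \frac{2}{N} \, y'$ satisfies $J''+KJ=0$, $J(0)=0$, and $J'(0)=1$. So, in polar coordinates $(s,\tau_0)$ on $T_p\Sigma \cong \mathbb{R}^2$,
\[\exp_p^* g_\Sigma = ds^2 + \frac{4}{N^2} \, y'(s)^2 \, d\tau_0^2, \qquad \Upsilon \circ \exp_p = y(s).\]
By (\ref{warped}), the smooth map $\Phi(v,\tau) = \Psi(\exp_p v,\tau)$ from $\mathbb{R}^2 \times \mathbb{R}^{N-2}$ to $M$ satisfies $\Phi^* g = g_{\mathrm{HM},N}$. Theorem \ref{main} is proved. \qed

\end{document}
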